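\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\strongcd}{\mathsf{Strong}\text{-}\mathsf{CD}}
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\receivercd}{\mathsf{Receiver}\text{-}\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\Rename}{\mathsf{Rename}}
\newcommand{\Contest}{\mathsf{Contest}}

\title{A Simple Proof of the Time-Energy Trade-Off\\ for Deterministic Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
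Suppose that at most $n$ devices with distinct identifiers in $\{1,\ldots,N\}$ share a radio channel on which a transmitter can tell whether it was alone. Chang, Duan, and Jiang [SPAA 2021] proved that, for every $k\ge\log\log N$ and every constant $\epsilon>0$, deterministic leader election is possible with $O(k)$ energy in $O(kN^{1/k}+kn^{1+\epsilon})$ time. Their proof is a reduction, by hashing, to the $O(\log\log N)$-energy algorithm of Chang et al.\ [STOC 2017].

\begin{description}
\item[Time-energy trade-off:] We give a short self-contained proof in which the hashing step also replaces that algorithm. After hashing into a smaller range, either half of the devices are isolated, or there were many devices to begin with. In both cases we obtain a much denser instance, and $O(\log\log N)$ repetitions lead to the easy case of constant density. The argument gives the sharper time bound $O(kn(N/n)^{1/k})$.
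\item[Dense instances:] The same lemmas also give the optimal energy upper bounds of Chang, Duan, and Jiang for dense instances, in all four collision detection models.
\end{description}
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{single-hop radio network} is a nonempty set $V$ of devices sharing one channel. Time is divided into slots. A device is \emph{awake} in a slot if it transmits or listens in it. The \emph{time} of an algorithm is its number of slots, and its \emph{energy} is the largest number of slots in which any one device is awake. Local computation is free. We write $[N]=\{1,\ldots,N\}$, and logarithms are to base $2$.

\paragraph{Collision detection.}
A message gets through when its sender is the only transmitter in the slot. In the $\nocd$ model, listeners hear silence in all other slots, and transmitters get no feedback. In the $\sendercd$ model, transmitters hear what listeners hear, so a transmitter learns whether it was alone. The models $\receivercd$ and $\strongcd$ are obtained from these two, respectively, by making a collision distinguishable from silence. Thus a $\nocd$ algorithm runs in all four models, and a $\sendercd$ algorithm also runs in $\strongcd$.

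\paragraph{Deterministic leader election.}
The devices know $N$ and have distinct identifiers in $[N]$. At the end, one device must know that it is the leader and the others must know that they are not. Chang, Kopelowitz, Pettie, Wang, and Zhan~\cite{CKPWZ} showed that in $\sendercd$ this requires $\Omega(\log\log N)$ energy, and they attained this bound in $O(N)$ time. Their algorithm combines a van Emde Boas-style recursion with the merging of devices into groups, each of which acts as one device and spreads the cost over its members.

\paragraph{Time-energy trade-off.}
Chang, Duan, and Jiang~\cite[Theorem~1]{CDJ} showed that if a bound $n\ge|V|$ is known, then $O(k)$ energy and $O(kN^{1/k}+kn^{1+\epsilon})$ time suffice for every $k\ge\log\log N$. This nearly matches the time lower bounds $\Omega(kN^{1/k})$ for energy $k$~\cite{CDJ} and $\Omega(n)$ for any energy~\cite{JKZ}. They hash the identifiers into a small range until some device is isolated, and then call the algorithm of~\cite{CKPWZ}. Much of the difficulty lies inside that call, since the case $n=N$ of the theorem already contains the $O(\log\log N)$ energy bound. We know of no earlier proof that avoids it.

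\paragraph{Dense instances.}
The problem is much easier when $|V|=\Omega(N)$. In that case a simple queue algorithm, also from~\cite{CDJ}, uses $O(1)$ energy.

\subsection{Our contribution}

\paragraph{Time-energy trade-off.}
We prove the trade-off from first principles. \cref{sec:tradeoff} is the entire proof, and it uses no outside result.

The new step is the following dichotomy. Say that the devices occupy at least a $1/q^3$ fraction of a name space $[M]$, and ignore constant factors. With constant energy we can hash into $[M/q]$ so that, if there are at most $M/q^2$ devices, at least half of them are isolated and so obtain unique new names.
\begin{itemize}
\item If at least half are isolated, then the isolated devices have density $1/q^2$ in the new space.
\item If not, then there are more than $M/q^2$ devices, so the devices that are not isolated have density $1/q^2$ in the old space.
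\end{itemize}
Nobody needs to learn which case occurred. We recurse on both sets, and each device pays only for the set it belongs to. After $O(\log\log N)$ levels, some set has constant density.

This recursion takes the place of the whole algorithm of~\cite{CKPWZ}. It forms no groups: at each level a device only checks whether it heard itself. The one hashing lemma, proved by a union bound, serves both for the recursion and for the initial reduction of the identifier space. The resulting time bound $O(kn(N/n)^{1/k})$ has no $n^{\epsilon}$ loss.

\paragraph{Dense instances.}
The cost of the recursion depends only on the density, so it also yields the second upper bound of that paper~\cite[Theorem~2]{CDJ}. We record this in \cref{sec:dense}. We do not revisit the lower bounds of~\cite{CDJ}.

\subsection{Related Work}

The two subroutines of our recursion are adaptations of known ones, and we prove both in full. \cref{lem:rename} is a version of the \emph{majority renaming} of Chlebus and Kowalski~\cite{CK}, who obtain it from lossless expanders of logarithmic degree and iterate it to shrink a name space in shared memory. It is also close to selective families~\cite{CMS} and to the good partitions of~\cite{CDJ}, which isolate one device rather than half of them. \cref{lem:base} is the queue algorithm of~\cite{CDJ}, restated with tickets and preceded by a standard binary-tree count.

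The recursion in~\cite{CKPWZ} also branches on whether a participant is alone, in its case in an interval of identifiers, and the randomized algorithms of that paper also reduce to a dense instance. Chang and Jiang~\cite{CJ} obtain $O(n\log\frac Nn)$ time and $O(\log\frac Nn)$ energy in $\nocd$ when $n=|V|$ is known within a factor of two. To our knowledge, using a failed renaming as a certificate of density is new.

Our hash functions, like the partitions in~\cite{CDJ}, come from the probabilistic method. The $O(N)$-time algorithm of~\cite{CKPWZ} has the advantages that it is explicit and that it also lists all identifiers. Neither property is needed for the trade-off.

\section{Time-Energy Trade-Off}\label{sec:tradeoff}

The second part of the following theorem is \cite[Theorem~1]{CDJ}. Assuming $n\le N$ loses nothing, as $|V|\le N$.

\begin{theorem}\label{thm:main}
Suppose that the devices know $N$ and a number $n$ with $1\le|V|\le n\le N$. For every integer $K\ge\max\{1,\log\log N\}$, they can elect a leader deterministically in $\sendercd$ with energy $O(K)$ and time $O\big(Kn(N/n)^{1/K}\big)$.

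In particular, for every $k\ge\max\{1,\log\log N\}$ and every constant $\epsilon>0$, they can do so with energy $O(k)$ and time $O(kN^{1/k}+kn^{1+\epsilon})$.
\end{theorem}

Each procedure below is run by an unknown, possibly empty, set $S$ of devices with distinct \emph{names} in $[M]$, where $M\ge1$ is a known integer. We identify a device with its name. The number of slots of a procedure depends only on its parameters, so every device knows the whole schedule in advance. All time and energy bounds hold for every $S$.

\begin{lemma}[Renaming]\label{lem:rename}
Let $K\ge1$ be an integer and let $1\le m\le M$ be real. There are a positive integer $B\le400Km(M/m)^{1/K}$ and a deterministic $\sendercd$ procedure $\Rename(M,m,K)$, with time $B$ and energy $4K$, in which the devices of a subset $R\subseteq S$ acquire distinct new names in $[B]$. If $|S|\le m$, then $|R|\ge|S|/2$.
\end{lemma}

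\begin{definition}[Contest]
A \emph{contest} on $[M]$ is a deterministic procedure in which, for every $S\subseteq[M]$, at most one device declares itself the \emph{winner}.
\end{definition}

\begin{lemma}[Recursive contest]\label{lem:contest}
Let $i\ge0$ be an integer and let $q_i=1600\cdot2^{(3/2)^i}$. There is a $\sendercd$ contest $\Contest(i,M)$ on $[M]$, with time at most $6M$ and energy at most $9i+76$, that has a winner whenever $|S|\ge M/q_i^3$.
\end{lemma}

These two lemmas, proved in \cref{sec:rename,sec:algorithm} respectively, give the theorem at once.

\begin{proof}[Proof of \cref{thm:main}]
All devices run $\Rename(N,n,K)$. This produces a nonempty set $R$ with names in $[B]$, where $B\le400Kn(N/n)^{1/K}\le400KN$. Since
\[
q_{2K}\ge1600\cdot2^{2^K}\ge\max\{400,K,N\},
\]
we have $|R|\ge1\ge B/q_{2K}^3$. So $\Contest(2K,B)$, run by $R$, has a winner. The winner is the leader, and it announces itself to everyone in one more slot. The time is at most $7B+1$ and the energy is at most $22K+77$.

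For the second part, take $K=\ceil{(1+1/\epsilon)k}=O(k)$. If $N^{1/K}\le n^\epsilon$, then $nN^{1/K}\le n^{1+\epsilon}$. Otherwise $nN^{1/K}\le N^{(1+1/\epsilon)/K}\le N^{1/k}$.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

The recursion starts from the following contest, which is constructed in \cref{sec:base}. Only a constant value of $\ell$ is needed here.

\begin{lemma}[Base case]\label{lem:base}
For every integer $\ell\ge0$ there is a $\nocd$ contest on $[M]$, with time $2M$ and energy at most $2\ell+6$, that has a winner whenever $|S|\ge M/2^\ell$.
\end{lemma}

\begin{algorithm}[ht]
\caption{$\Contest(i,M)$, for $i\ge1$ and $M\ge q_i^2$.}\label{alg:contest}
The devices run $\Rename(M,M/q_i^2,2)$, which gives a set $R\subseteq S$ new names in $[B]$\;
The devices of $R$ run $\Contest(i-1,B)$ under their new names\;
The devices of $S\setminus R$ run $\Contest(i-1,M)$ under their old names\;
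In one last slot, the winner in $R$, if any, transmits and wins. The winner in $S\setminus R$, if any, listens and wins if it hears silence\;
\end{algorithm}

\begin{proof}[Proof of \cref{lem:contest}]
We use induction on $i$. As $q_0^3=3200^3<2^{35}$, the case $i=0$ follows from \cref{lem:base} with $\ell=35$. Let $i\ge1$, and note that
\[
q_{i-1}^3=1600\,q_i^2 .
\]
If $M<q_i^2$, then every nonempty $S$ has $|S|\ge M/q_{i-1}^3$, and we simply use $\Contest(i-1,M)$. Otherwise we use \cref{alg:contest}, in which $B\le800M/q_i$ by \cref{lem:rename}.

\medskip\noindent\emph{Correctness.}
The last slot leaves at most one winner, and it leaves one if either recursive call has a winner. Suppose that $|S|\ge M/q_i^3$. If $|R|\ge|S|/2$, then
\[
|R|\ge\frac{M}{2q_i^3}\ge\frac{B}{1600\,q_i^2}=\frac{B}{q_{i-1}^3},
\]
so the first call has a winner. If $|R|<|S|/2$, then \cref{lem:rename} forces $|S|>M/q_i^2$. Hence
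\[
|S\setminus R|>\frac{M}{2q_i^2}\ge\frac{M}{q_{i-1}^3},
\]
and the second call has a winner.

\medskip\noindent\emph{Energy.}
A device takes part in just one recursive call, and it is awake in at most $8+1$ other slots.

\medskip\noindent\emph{Time.}
Let $\tau_0=2$ and $\tau_i=(1+2^{-i})\tau_{i-1}$, so that $2\le\tau_i\le2e<6$. We claim that the time is at most $\tau_iM$. This holds for $i=0$. For $i\ge1$, we have $2B\le2^{-(3/2)^i}M\le2^{-i}M$, so by induction the time of \cref{alg:contest} is at most
\[
B+\tau_{i-1}B+\tau_{i-1}M+1\le\tau_{i-1}(M+2B)\le\tau_iM.\qedhere
\]
\end{proof}

\subsection{Existence of good hash functions}\label{sec:rename}

\begin{proof}[Proof of \cref{lem:rename}]
Let $b=\ceil{96m(M/m)^{1/K}}$ and $B=4Kb$. Index the $B$ slots by $[4K]\times[b]$. Given functions $h_1,\ldots,h_{4K}\colon[M]\to[b]$, device $x$ transmits in slot $(j,h_j(x))$ for each $j$. If it is ever the only transmitter, it takes the number of the first such slot as its new name. The new names are therefore distinct.

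Call a function \emph{bad} for $S$ if more than half of the elements of $S$ share their value with another element of $S$. It suffices to choose $h_1,\ldots,h_{4K}$ so that for no set $S$ of size $1\le s\le m$ are all of them bad. We choose them independently and uniformly at random.

Fix $S$ and reveal the values of one function on $S$ in order. Call an element a \emph{repeat} if its value has already appeared. Whatever the earlier values are, this has probability at most $s/b\le1$. A value shared by $t\ge2$ elements accounts for $t-1\ge t/2$ repeats, so a bad function has at least $s/4$ repeats. There are at most $2^s$ choices for the set of repeats, so the function is bad with probability at most $2^s(s/b)^{s/4}=(16s/b)^{s/4}$.

As $s\le m$, we have $b\ge96s(M/s)^{1/K}$. Thus all $4K$ functions are bad for $S$ with probability at most $(16s/b)^{Ks}\le(s/(6M))^s$. There are at most $(eM/s)^s$ sets of size $s$, so the total failure probability is at most $\sum_{s\ge1}(e/6)^s<1$. Suitable functions therefore exist, and all devices use the lexicographically first choice.
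\end{proof}

\subsection{The base case}\label{sec:base}

The idea, from~\cite{CDJ}, is to sweep through the name space while the devices met so far take turns carrying a counter.

\begin{proof}[Proof of \cref{lem:base}]
Split $[M]$ into $t=\ceil{M/2^\ell}$ blocks of at most $2^\ell$ names, and let $s_j$ be the number of devices in block $j$. No slot below has two transmitters, so no collision detection is needed.

\medskip\noindent\emph{Ranks.}
First we rank the devices of each block $j$ as $1,\ldots,s_j$. Build the block from single names by merging two parts at a time, along a binary tree of depth at most $\ell$. Each device keeps the number of devices in its part and its own rank among them. A merge takes two slots, in which all devices of the two parts are awake. The rank-$1$ device of each part announces the count of its part, with silence meaning zero. Everyone adds the two counts, and the devices of the second part add the first count to their ranks. There are $M-t$ merges, so this takes time $2(M-t)$ and energy at most $2\ell$.

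\medskip\noindent\emph{Tickets.}
Next come steps $j=1,\ldots,t$. In step $j$, the devices of block $j$ take the $s_j$ smallest unused integers greater than $j$ as their \emph{tickets}, one each. The holder of ticket $t+1$, if any, is the winner. A step before $j$ never skips an unused ticket that is at least $j$, so for every $j\le t+1$:
\begin{equation}\label{eq:nogap}
\text{if a ticket $u\ge j$ is taken before step $j$, then so are all of $j,\ldots,u$.}
\end{equation}
If $|S|\ge M/2^\ell$, then at least $t$ tickets are taken, all greater than $1$. One of them is at least $t+1$, so by~\eqref{eq:nogap} there is a winner.

It remains to implement step $j$. Let $c_j$ be the maximum of $j$ and all tickets taken before that step. By~\eqref{eq:nogap}, the device of rank $r$ in block $j$ can take ticket $c_j+r$, and $c_j=j$ if ticket $j$ has no holder. We maintain that the holder of ticket $j$, if any, knows $c_j$ when step $j$ starts. This is vacuous for $j=1$.

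The step has two slots, in which the devices of block $j$ and the holders of tickets $j$ and $j+1$ are awake. First the holder of ticket $j$ announces $c_j$, with silence meaning $c_j=j$. Then the rank-$1$ device of block $j$ announces $s_j$, with silence meaning $s_j=0$. Now the devices of the block know their tickets. Moreover, every awake device knows $c_{j+1}=\max\{j+1,\,c_j+s_j\}$. This includes the holder of ticket $j+1$, whether it took that ticket now or earlier.

The steps take time $2t$. A device with ticket $u$ is awake only in the step of its own block and in steps $u-1$ and $u$, so it spends at most $6$ further units of energy.
\end{proof}

This completes the proof of \cref{thm:main}.

\section{Dense Instances}\label{sec:dense}

Applying the exponential search of~\cite{CDJ} to \cref{lem:contest,lem:base} recovers \cite[Theorem~2]{CDJ}.

\begin{theorem}\label{thm:dense}
Without knowing $n=|V|$, the devices can elect a leader deterministically in $O(N)$ time. The energy is $O(\max\{1,\log\frac Nn\})$ in $\nocd$ and $\receivercd$, and $O(\max\{1,\log\log\frac Nn\})$ in $\sendercd$ and $\strongcd$.
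\end{theorem}

\begin{proof}
Round $N$ up to a power of two. We make attempts $r=0,1,\ldots$, where attempt $r$ starts with at least $n/2^r$ \emph{active} devices holding distinct names in $[N/2^r]$. Initially all devices are active.

The active devices run the contest of \cref{lem:base} with $\ell=2^r$ in the first two models, or that of \cref{lem:contest} with $i=2^r$ in the last two. In one more slot the winner, if any, announces itself to all of $V$, and the algorithm stops. If there is no winner, we halve the name space. For each $j$ there is a slot in which device $2j-1$ transmits and device $2j$ listens. The latter becomes inactive if it hears a message, and the remaining device of the pair, if any, takes the name $j$. At least half of the active devices stay active.

The active devices always occupy at least an $n/N$ fraction of their name space. Hence attempt $r$ succeeds if $2^r\ge\log\frac Nn$ in the first two models, or if $(3/2)^{2^r}\ge\log\frac Nn$ in the last two. It also succeeds if the name space has size $1$. Attempt $r$ costs $O(N/2^r)$ time and $O(2^r)$ energy, and summing the two geometric series gives the theorem.
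\end{proof}

\end{document}
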